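\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\begin{document}

\title{On the number of nodes of a positive cubature formula on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for all large $m$ and all $t$ large in terms of $m$, the sphere $S^m$ has a cubature formula of degree $t$ with positive weights and at most $m^{-1.01}\dim\Pi_t$ nodes, where $\Pi_t$ is the space of spherical polynomials of degree at most $t$. The classical count of parameters predicts $\dim\Pi_t/(m+1)$ nodes. Thus the efficiency of positive formulas of large degree, in the sense of McLaren, is unbounded, and the number of spherical harmonics integrated per node is not $O(m)$. This answers, for spheres, a question of S.~Steinerberger.
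\end{abstract}

\section{Introduction}
Our subject is an old problem of numerical integration. Let $\sigma$ be the uniform probability measure on $S^m\subset\R^{m+1}$, and let $\Pi_t$ be the space of restrictions to $S^m$ of real polynomials of degree at most $t$. One asks for the least number $N=N(m,t)$ of nodes $x_i\in S^m$ in a \emph{positive cubature formula of degree $t$},
\[
\int f\,d\sigma=w_1f(x_1)+\cdots+w_Nf(x_N)\quad\mbox{for all }f\in\Pi_t,\qquad w_i>0 .
\]
The basic bounds are $\dim\Pi_{\lfloor t/2\rfloor}\le N(m,t)\le\dim\Pi_t$ (see \cite{DGS,Tch}). So $N(m,t)$ has order $t^m$ for fixed $m$, and by \cite{BRV} this order is attained even with equal weights. The constant is unknown for every $m\ge2$. As $t\to\infty$, these bounds only place $N(m,t)/\dim\Pi_t$ between $2^{-m}$ and $1$, and for large $m$ we know of no published improvement of the upper value $1$.

The usual prediction comes from counting unknowns. A node and its weight give $m+1$ of them, so one expects $N\approx\dim\Pi_t/(m+1)$. Following McLaren \cite{McL}, the ratio $\dim\Pi_t/((m+1)N)$ is called the \emph{efficiency} of the formula. The best computed formulas of high degree on $S^2$ have efficiency close to $1$ (see \cite{AB}), and counts of this kind serve as the benchmark in higher dimensions \cite{JN,Wom}. They are known to fail in the opposite regime, with fixed degree, growing dimension and signed weights \cite{Dil}. Steinerberger \cite{Ste} proved that $N$ nodes with positive weights on a closed $m$-manifold integrate at most the first $c_mN+o(N)$ Laplace eigenfunctions. Pointing to the numerical results on $S^2$, he asked whether the best $c_m$ grows linearly in $m$, and whether it equals $m+1$. We will show that both fail on the round sphere.

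\begin{theorem}\label{thm:main}
There is an $m_0$ such that, for every $m\ge m_0$ and every $t\ge t_0(m)$,
\[
N(m,t)\le m^{-1.01}\dim\Pi_t .
\]
\end{theorem}

The analogous statement for flat tori is easy, given Klartag's packing theorem \cite{Kla}. A lattice of nodes integrates all characters whose frequency is shorter than the minimum of the dual lattice, so a lattice packing of density $cm^22^{-m}$ gives about $cm^2$ eigenfunctions per node. On the sphere lattices can only be used locally, and they leave an error. Removing an arbitrary small error takes $\dim\Pi_t$ free parameters, which seems to bring back the prediction above.

We avoid this by making the formula invariant under about $t$ reflections in each of $k$ coordinate planes. By Sobolev's principle \cite{Sob} only invariant polynomials need to be tested. A node on a mirror has half the usual orbit and loses only one parameter. With so many mirrors this affects the leading term in $t$, and each plane saves a factor $\frac54\log2=0.866\ldots$. The nodes used to remove the error carry little mass. The remaining mass is put on lattices, obtained by a variant of Klartag's argument, which are sparse enough to allow $k$ of order $\log m$. As in \cite{BRV}, the exact formula is finally produced by a degree argument.

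Positive cubature formulas are closely tied to sums of powers of linear forms and to isometric embeddings of normed spaces (see \cite{LV,Rez}). A general form of degree $t$ in $m+1$ variables is not a sum of fewer than $\binom{m+t}{m}/(m+1)$ powers, even over $\mathbb{C}$. Theorem \ref{thm:main} gives the following.

\begin{corollary}\label{cor:powers}
Let $m\ge m_0$ and let $t\ge t_0(m)$ be even. Then $(x_0^2+\cdots+x_m^2)^{t/2}$ is the sum of the $t$-th powers of $N\le2m^{-1.01}\binom{m+t}{m}$ real linear forms, and $\ell_2^{m+1}$ embeds isometrically in $\ell_t^N$.
\end{corollary}

We have not optimized the exponent. The proof gives a very large $m_0$, and says nothing about low dimensions or equal weights. It also leaves the following open.

\begin{question}
Does the sphere do as well as the flat torus? In particular, is $\limsup_{t\to\infty}N(m,t)/\dim\Pi_t=O(m^{-2})$?
\end{question}

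\section{Main Theorem}
We first construct periodic formulas on $\R^n\times\T^k$, where $\T=\R/\Z$ and $k\ge0$, and then transfer them to $S^{n+k}$. By ``large $n$'' we mean that $n$ exceeds an absolute constant.

\vskip1mm\noindent{\bf Notation.}
Let $B$ be the closed unit ball of $\R^n$ and $V_n$ its volume. Put $e(x)=e^{2\pi ix}$ and $\N=\{0,1,\dots\}$. The character $e(\xi\cdot u+j\cdot s)$ of $(u,s)\in\R^n\times\T^k$ has \emph{frequency} $(\xi,j)\in\R^n\times\Z^k$. For a set $\Omega$ of frequencies, $|\Omega|$ is its measure (Lebesgue times counting), and a \emph{sum over $\Omega$} is a finite linear combination of characters with frequencies in $\Omega$. The \emph{spectrum} of a function of polynomial growth is the support of its Fourier transform. The group $W=\{\pm1\}^k$ acts on $s$ and $j$ by sign changes, and $W$-invariant functions are called \emph{even}. A function is \emph{singular} at a point if it vanishes there together with its gradient.

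A \emph{rule} of period $P$, a positive integer, is a $P\Z^n$-invariant positive measure $\mu$ on $\R^n\times\T^k$ which consists, in a period cell, of finitely many atoms of total mass $P^n$. The atoms are its \emph{nodes}, and its \emph{density} is their number in a cell divided by $P^n$. Any finitely many rules have a common period. We write $\langle f\rangle_\mu$ for the mean of a sum $f$ per unit volume with respect to a periodic measure $\mu$, and $\langle f\rangle$ for its Lebesgue mean. The rule is \emph{exact on $\Omega$} if $\langle f\rangle_\mu=\langle f\rangle$ for all sums over $\Omega$. Only frequencies with $\xi\in P^{-1}\Z^n$ need to be checked. The rule \emph{determines} a space of functions if no nonzero member of the space is singular at all the nodes.

\begin{lemma}\label{lm:stable}
Let $\Omega$ be compact and $W$-invariant, and let $\mu$ be a rule of period $P$ which determines the even sums over $\Omega$.
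\begin{enumerate}
\item There is a neighbourhood $\Omega'$ of $\Omega$ such that every rule of period $P$ having a node close enough to each node of $\mu$ determines the even sums over $\Omega'$. If $\mu$ is exact on $\Omega$, it is exact on a neighbourhood of $\Omega$.
\item The rule $\mu$ determines the even functions of polynomial growth with spectrum in $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $C_j(s)=\prod_i\cos2\pi j_is_i$. For $\theta\in\R^n$ let $I_\theta$ be the finite set of $(\gamma,j)\in P^{-1}\Z^n\times\N^k$ with $(\theta+\gamma,j)\in\Omega$. Let $M_\theta(\eta)$ be the matrix whose column $(\gamma,j)\in I_\theta$ lists the values and gradients of $e((\eta+\gamma)\cdot u)C_j(s)$ at the nodes in one cell. If a sum is singular at all nodes, then so is each of its components under the action of $P\Z^n$. So the hypothesis says exactly that $M_\theta(\theta)$ is injective for every $\theta$.

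Injectivity is an open condition. Moreover $I_\eta\subset I_\theta$ for $\eta$ near $\theta$, even if $I_\eta$ is defined with a small neighbourhood of $\Omega$. Since $\theta$ matters only modulo $P^{-1}\Z^n$, compactness gives the first assertion of 1. The second holds because $P^{-1}\Z^n\times\Z^k$ is discrete.

For 2, let $f$ be such a function, singular at all nodes, and fix $\theta$. Take a small ball $U$ around $\theta$ and a smooth $P^{-1}\Z^n$-periodic function $\psi(\xi)$, supported in $U+P^{-1}\Z^n$ and equal to $1$ near $\theta$. The function $g$ with $\hat g=\psi\hat f$ is a rapidly convergent series of $P\Z^n$-translates of $f$, so it is singular at all nodes. It has the form
\[
g=\sum_{(\gamma,j)\in I_\theta}e(\gamma\cdot u)\,C_j(s)\,g_{\gamma j}(u),
\]
where each $g_{\gamma j}$ has spectrum in $U$. For a node $(u_0,s_0)$, the function $v\mapsto\sum e(\gamma\cdot u_0)C_j(s_0)g_{\gamma j}(u_0+v)$ has spectrum in $U$ and vanishes on $P\Z^n$. By Poisson summation it is zero. The same applies to the gradient. Taking Fourier transforms, we find that $M_\theta(\eta)$ annihilates the vector of distributions $(\hat g_{\gamma j}(\eta))$. As $M_\theta(\eta)$ has a smooth left inverse near $\overline U$, we get $g=0$. Since $\theta$ was arbitrary, $f=0$.
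\end{proof}

The next lemma is a form of Tchakaloff's argument.

\begin{lemma}\label{lm:tch}
Let $Z=-Z$ be a compact set of frequencies and $\varepsilon>0$. There is a rule of density at most $2|Z|+\varepsilon$ which is exact on $Z$ and determines the sums over $Z$.
\end{lemma}
\begin{proof}
Let $A$ consist of $0$ and of all $(\gamma,j)\in P^{-1}\Z^n\times\Z^k$ with $|\gamma-\xi|_\infty\le1/P$ for some $(\xi,j)\in Z$. Then $\limsup_{P\to\infty}P^{-n}\#A\le|Z|$. The real sums over $A$ form a space $E$ of dimension $\#A$ of functions on the torus $(\R^n/P\Z^n)\times\T^k$. Choose $\#A$ points whose evaluations form a basis of $E^*$. The Lebesgue mean is positive on the nonzero nonnegative members of $E$, so it is interior to the convex cone generated by the evaluations. Subtract from it a small positive multiple of the sum of the chosen evaluations. By Carath\'eodory's theorem the remainder is a positive combination of at most $\#A$ evaluations.

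This gives a rule with at most $2\#A$ nodes per cell which is exact on $A$, hence on $Z$. A sum over $Z$ whose $\xi$'s are all congruent modulo $P^{-1}\Z^n$ is a character times a sum over $A$. So it is zero if it vanishes at the nodes.
\end{proof}

We will use the mean value formula of Siegel and Rogers \cite{Rog}. If $L\subset\R^n$ is a Haar random lattice of covolume $\Delta$, $1\le r<n$, and $F\ge0$ is measurable, then
\begin{equation}\label{eq:rogers}
\mathbb{E}\sum_{\substack{v_1,\dots,v_r\in L\\ \text{linearly independent}}}F(v_1,\dots,v_r)=\Delta^{-r}\int_{(\R^n)^r}F .
\end{equation}
Estimates for dependent tuples like the one below go back to \cite{Rog,Sch}.

\begin{lemma}\label{lm:indep}
For large $n$ there is a lattice $L\subset\mathbb{Q}^n$ of covolume at most $101V_n/n$ such that:
\begin{enumerate}
\item the nonzero vectors of $L\cap B$, one from each pair $\pm v$, are linearly independent;
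\item the compact set $Z$ of those $\xi\in B$ for which $(\xi+L)\cap B$ is affinely dependent has $|Z|\le V_n/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $V=n/100$ and $r_0=\lfloor n/10\rfloor$. Take $L$ random of covolume $\Delta=V_n/V$, and $\theta$ uniform in $\R^n/L$. We show that the failure of 1, and the affine dependence of $(\theta+L)\cap B$, both have probability at most $e^{-cn}$ for an absolute $c>0$.

In either event there is a minimal dependent set $x_1,\dots,x_r\in B$, in the linear or affine sense respectively. If $r>r_0$, it contains an independent set of size $r_0$. By (\ref{eq:rogers}) the expected number of those is $V^{r_0}/r_0!\le2^{-r_0}$.

Suppose $2\le r\le r_0$. There is a relation $\sum a_ix_i=0$ with $a\in(\Z\setminus\{0\})^r$ primitive. We have $|a|^2\ge5$ if $r=2$, and $\sum a_i=0$ in the affine case. Fix $a$, choose $U\in GL_r(\Z)$ with last row $a$, and put $y=Ux$, so that $y_r=0$. In the linear case $y_1,\dots,y_{r-1}$ are independent vectors of $L$. In the affine case we may require $U(1,\dots,1)^T=(1,0,\dots,0)^T$. Then $y_1\in\theta+L$, and $y_2,\dots,y_{r-1}$ are independent vectors of $L$. In both cases the expected number of tuples with relation $a$ is at most
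\[
\Delta^{1-r}\int\prod_{i=1}^r1_B(x_i)\,dy_1\cdots dy_{r-1}\le e^{n/2}\left(\frac{(2\pi e/n)^{n/2}}{\Delta}\right)^{r-1}|a|^{-n}.
\]
Here we used $1_B(x)\le e^{n(1-|x|^2)/2}$ and the fact that $\Z^r\cap a^\perp$ has covolume $|a|$. By Stirling's formula the quantity in brackets is at most $n^{3/2}$. The inequality of the means gives $|a|^n\ge r^{n/2}\prod|a_i|^{n/r}$, and $n/r\ge10$. Hence $\sum_a|a|^{-n}\le3^rr^{-n/2}$ for $r\ge3$, while for $r=2$ the sum is $O(5^{-n/2})$. The total is therefore at most
\[
\sum_{r=2}^{r_0}n^{2r}\left(\frac{e}{\max(r,3)}\right)^{n/2}.
\]
The terms with $r\le\sqrt n$ are at most $n^{2\sqrt n}(e/3)^{n/2}$, and the others are at most $e^{n/2}n^{-n/20}$. This proves the bound $e^{-cn}$.

Let $X=\#((\theta+L)\cap B)$. Then $\mathbb{E}X^2=V^2+V$ by (\ref{eq:rogers}), and $\mathbb{E}|Z|$ is $\Delta$ times the expectation of $X$ on the event of affine dependence. By Cauchy--Schwarz, $\mathbb{E}|Z|\le2V_ne^{-cn/2}$. So some $L$ satisfies 1 and $|Z|\le V_n/(2n)$. Finally replace $L$ by $TL\subset\mathbb{Q}^n$, where $T$ is a linear map close to the identity with $T^{-1}B\subset B$.
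\end{proof}

\noindent{\bf Notation.}
Given a rule $\nu$ on $\R^n$ and a period $P$, let $\nu(a)$ be the periodic measure obtained by adding a small vector $a$ to the list of nodes and weights in a cell. Put $\Phi_\nu(a)(f)=\langle f\rangle_{\nu(a)}-\langle f\rangle$. If $E$ is a finite-dimensional space of real $P\Z^n$-periodic sums, then $\Phi_\nu$ is a smooth map to $E^*$. The annihilator of the image of $d\Phi_\nu(0)$ consists of the $f\in E$ that are singular at all nodes. In particular $\Phi_\nu$ is a submersion at $0$ if $\nu$ determines $E$.

\begin{proposition}\label{prop:unit}
For large $n$ there is a rule on $\R^n$ of density at most $205V_n/n$ which is exact on $B$ and determines the sums over $B$.
\end{proposition}
\begin{proof}
Take $L$ and $Z$ from Lemma \ref{lm:indep}, and let $L^*$ be the dual lattice. By property 1 there is $u_0$ with $e(v\cdot u_0)=-1$ for all nonzero $v\in L\cap B$. The average $\nu_1$ of the equal-weight rules on $L^*$ and $L^*+u_0$ is exact on $B$ and has density at most $202V_n/n$. If $\sum c_\xi e(\xi\cdot u)$ is singular on $L^*$, then $\sum c_\xi=0$ and $\sum c_\xi\xi=0$ on every coset of $L$. So a sum over $B$ which is singular at the nodes of $\nu_1$ is a sum over $Z$. Let $\nu_2$ be given by Lemma \ref{lm:tch} for $Z$, with density at most $3V_n/n$. The nodes of $\nu_1$ and $\nu_2$ together determine the sums over $B$.

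Fix a common period and let $E$ be the space of real periodic sums over $B$. The functional $\Phi_{\nu_2}(0)$ vanishes on sums over $Z$, so it equals $-d\Phi_{\nu_1}(0)a_0$ for some $a_0$. Since $\Phi_{\nu_1}(0)=0$, the map
\[
(\tau,a,b)\mapsto\tau^{-1}\Phi_{\nu_1}(\tau a)+\Phi_{\nu_2}(b)\in E^*
\]
extends smoothly to $\tau=0$. At $(0,a_0,0)$ it vanishes and is a submersion in $(a,b)$. So for small $\tau>0$ it has a zero $(a,b)$ close to $(a_0,0)$. The rule $(\nu_1(\tau a)+\tau\nu_2(b))/(1+\tau)$ is exact on $B$, and it determines the sums over $B$ by Lemma \ref{lm:stable}.
\end{proof}

If we ask only for exactness, far fewer nodes are enough. The idea of the next lemma is due to Klartag \cite{Kla}: deform an ellipsoid while keeping its contact points, and use the concavity of $\log\det$. He uses a Brownian motion. For the weaker bound that we need, a minimization suffices.

\begin{lemma}\label{lm:ellipsoid}
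Let $n$ be large and $b=0.5025\,n$. Let $\Xi$ be a countable family of points of $\R^n$ with $|x|\ge1$ on $\Xi$ and $\sum_{x\in\Xi}|x|^{-2b}\le200$. Then there is a positive definite quadratic form $Q$ with $Q\ge1$ on $\Xi$ and $\det Q<n^{-3.92}$.
\end{lemma}
\begin{proof}
Let $\mathcal{Q}$ be the set of positive definite forms with $Q\ge1$ on $\Xi$, and suppose that $\det Q\ge n^{-3.92}$ on $\mathcal{Q}$. Put $d=n(n+1)/2$ and $\kappa=0.995\,d/(b(b+1))$, so that $\kappa>1.97$ for large $n$. Define
\[
S(Q)=1+\sum_{x\in\Xi}Q(x)^{-b},\qquad\Psi(Q)=\log\det Q+\kappa\log S(Q)+\frac1n\operatorname{tr}Q .
\]
These functions are smooth on the positive definite cone. By our assumption the sublevel sets of $\Psi$ in $\mathcal{Q}$ are compact. So $\Psi$ has a minimum $Q\in\mathcal{Q}$, and $\Psi(Q)\le\Psi(I)=O(1)$.

Let $K$ be the number of $x\in\Xi$ with $Q(x)=1$. The quadratic forms vanishing at these points form a space of dimension at least $d-K$. Let $(H_l)$ be a basis of it which is orthonormal for the Hilbert--Schmidt norm of $Q^{-1/2}HQ^{-1/2}$. Bessel's inequality gives $\sum_lH_l(x)^2\le Q(x)^2$. As $\Xi$ is locally finite, $Q+\varepsilon H_l\in\mathcal{Q}$ for small $|\varepsilon|$. So the second derivative of $\Psi$ along $H_l$ is nonnegative. Since $(\log\det)''=-1$ and $(\log S)''\le S''/S$, this yields
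\[
1\le\frac{\kappa\,b(b+1)}{S(Q)}\sum_{x\in\Xi}Q(x)^{-b-2}H_l(x)^2 .
\]
Summing over $l$ gives $d-K\le0.995\,d$. Thus $S(Q)\ge K\ge d/200$, and $\log\det Q\le-3.94\log n+O(1)$. This contradicts the assumption.
\end{proof}

\noindent{\bf Notation.}
For $\ell\in(0,\infty)^k$ let
\[
\Omega_\ell=\Big\{(\xi,j):\ |\xi|^2+\sum_i(j_i/\ell_i)^2\le1\Big\}=\bigcup_j\rho_jB\times\{j\},
\]
where $\rho_j=(1-\sum_i(j_i/\ell_i)^2)^{1/2}$. In expressions involving $\rho_j$, the index $j$ runs over the finitely many values for which $\rho_j$ is real. We have $|\Omega_\ell|=V_n\sum_j\rho_j^n$.

\begin{proposition}\label{prop:sparse}
For large $n$, any $k\ge0$ and any $\ell$, there is a rule of density at most $8n^{-1.96}|\Omega_\ell|$ which is exact on $\Omega_\ell$.
\end{proposition}
\begin{proof}
Choose $r_j>\rho_j$ with $\sum r_j^n\le2\sum\rho_j^n$. Take a random lattice $L$ of covolume $4V_n\sum r_j^n$ and independent uniform points $\theta_1,\dots,\theta_k\in\R^n/L$. Put
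\[
\Lambda=\Big\{(\xi,j):\ \xi\in L+\sum_ij_i\theta_i\Big\},
\]
and let $\Xi$ be the family of points $\xi/r_j$ with $0\ne(\xi,j)\in\Lambda$. The expected counting measure of $\Xi$ is $1/(4V_n)$ times Lebesgue measure. Indeed, for $j=0$ we can use (\ref{eq:rogers}), and for $j\ne0$ the point $\sum j_i\theta_i$ is uniform. So the expected number of points of $\Xi$ in $B$ is $1/4$, and the expected sum of $|x|^{-2b}$ over the other points is $n/(4(2b-n))=50$. By Markov's inequality, Lemma \ref{lm:ellipsoid} applies to some outcome.

Apply $Q^{1/2}$ to $L$ and the $\theta_i$. Now $\Lambda\cap\Omega_\ell=\{0\}$ and $L$ has covolume less than $8n^{-1.96}|\Omega_\ell|$. Both conditions are open, so we may take $L$ and the $\theta_i$ rational. Give equal weights to the points $(u,-\theta_1\cdot u,\dots,-\theta_k\cdot u)$, $u\in L^*$. The density of this rule is the covolume of $L$, and every character with frequency outside $\Lambda$ has mean zero.
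\end{proof}

We now combine the two kinds of rules. Put $\omega(0)=1$ and, for $h>0$,
\[
\omega(h)=1+e^{-1/(2h^2)}+2\sum_{j\ge2}e^{-j^2/(2h^2)} .
\]
The term $j=1$ has coefficient $1$ rather than $2$. This is the gain from the mirrors.

\begin{proposition}\label{prop:flat}
Let $n$ be large, $1\le k\le\log n$, $\ell\in(0,\infty)^k$ and $h_i=\ell_i/\sqrt n$. There is a $W$-invariant rule which is exact on $\Omega_\ell$, determines the even sums over $\Omega_\ell$, and has density at most
\begin{equation}\label{eq:density}
V_n\left(\frac{206}{n}\prod_{i=1}^k\omega(h_i)+\frac{2^k}{n^{6/5}}\prod_{i=1}^k(1+7h_i)\right).
\end{equation}
\end{proposition}
\begin{proof}
Put $M_i=2\lceil\ell_i\rceil$. List the points of $M_i^{-1}\Z\cap[0,1/2]$ as $c_{i,0}=0$, $c_{i,1}=1/2$, $c_{i,2},\dots$. For $j\in\N^k$ with all $j_i\le\ell_i$, define
\[
c(j)=(c_{1,j_1},\dots,c_{k,j_k}),\qquad N_j(s)=\prod_{i=1}^k\ \prod_{0\le l<j_i}(\cos2\pi s_i-\cos2\pi c_{i,l}).
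\]
These are Newton interpolation polynomials: $N_j(c(j))\ne0$, and $N_j(c(j'))=0$ unless $j\le j'$ in every coordinate. Since $\rho_j$ decreases in each $j_i\ge0$, the even sums over $\Omega_\ell$ are exactly the functions
\begin{equation}\label{eq:newton}
f=\sum_{j\in\N^k}N_j(s)f_j(u),\qquad f_j\mbox{ a sum over }\rho_jB .
\end{equation}
Let
\[
J=\{j\in\N^k:\rho_j^n>n^{-3/2}\},\qquad Z=\{(\xi,j)\in\Omega_\ell:|\xi|^n\le n^{-3/2}\}.
\]
The set $J$ is closed under decreasing coordinates, and the terms of (\ref{eq:newton}) with $j\notin J$ are sums over $Z$. We use the following rules, with a common period.
\begin{itemize}
\item For $j\in J$, a rule $\nu_j$ on $\R^n$ of density at most $206V_n\rho_j^n/n$, which is exact on $\rho_jB$ and determines the sums over it. It is a rational dilate of the rule of Proposition \ref{prop:unit}.
\item The rule $\nu_*$ of Lemma \ref{lm:tch} for $Z$, of density at most $3|Z|$.
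\item For $1\le i\le k$, the rule $\lambda_i$ on $\R^n\times\T^{k-i}$ given by Proposition \ref{prop:sparse} for $(\ell_{i+1},\dots,\ell_k)$.
\end{itemize}

For $j\in J$ we define a positive measure $\beta_j$ as follows. For each $i$ and each $c\in M_i^{-1}\Z/\Z$ other than $c_{i,j_i}$, place a copy of $(M_1\cdots M_i)^{-1}\lambda_i$ on the slice
\begin{equation}\label{eq:slice}
s_1=c_{1,j_1},\ \dots,\ s_{i-1}=c_{i-1,j_{i-1}},\quad s_i=c ,
\end{equation}
and add up these copies. If $f$ is a sum over $\Omega_\ell$, its mean in $s_i$ equals its average over $M_i^{-1}\Z/\Z$, because $M_i>\ell_i$. Also $\lambda_i$ gives the correct mean of $f$ on the slice (\ref{eq:slice}). Using this for $i=1,\dots,k$ in turn, we get
\begin{equation}\label{eq:beta}
\langle f\rangle=\langle f\rangle_{\beta_j}+\varepsilon\,\langle f(\cdot,c(j))\rangle,\qquad\varepsilon=(M_1\cdots M_k)^{-1}.
\end{equation}

Write $|j|=\sum j_i$ and fix an integer $r>\max_J|j|$. For small $\tau>0$ and small vectors $a_j$, consider
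\[
\mu=\tau^r\nu_*+\sum_{j\in J}\tau^{|j|}\big(\beta_j+\varepsilon\,\nu_j(a_j)\otimes\delta_{c(j)}\big),\qquad T=\tau^r+\sum_{j\in J}\tau^{|j|}.
\]
Let $E_j$ be the space of real periodic sums over $\rho_jB$. For $f=N_jg$ with $g\in E_j$, formula (\ref{eq:beta}) gives
\[
\langle f\rangle_\mu-T\langle f\rangle=\tau^r\big(\langle f\rangle_{\nu_*}-\langle f\rangle\big)+\varepsilon\sum_{j'\in J,\ j'\ge j}\tau^{|j'|}N_j(c(j'))\,\Phi_{\nu_{j'}}(a_{j'})(g).
\]
For $j\notin J$ this is zero. For $j\in J$ we divide by $\tau^{|j|}$, and obtain a smooth map from the variables $(\tau,(a_j))$ to $\bigoplus_{j\in J}E_j^*$. At $\tau=0$ its $j$-th component is $\varepsilon N_j(c(j))\Phi_{\nu_j}(a_j)$. So it vanishes at the origin and is there a submersion in $(a_j)$. Hence for small $\tau>0$ it has a zero with all $a_j$ small. For this choice the $W$-average of $\mu/T$ is a rule which is exact on $\Omega_\ell$.

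Suppose that the sum (\ref{eq:newton}) is singular at all its nodes. By Lemma \ref{lm:stable}, the nodes of $\nu_j(a_j)$ still determine the sums over $\rho_jB$. Restricting $f$ to $s=c(j)$, we find by induction on $|j|$ that $f_j=0$ for $j\in J$. Then $f$ is a sum over $Z$ which is singular at the nodes of $\nu_*$, so $f=0$.

It remains to count the nodes. We have
\[
\rho_j^n\le\prod_ie^{-j_i^2/(2h_i^2)},\qquad\sum_{l\in\Z}e^{-l^2/(12h^2)}\le1+\sqrt{12\pi}\,h\le1+7h .
\]
The points $0$ and $1/2$ of $\T$ are fixed by the sign change, so the $W$-orbit of $c(j)$ has $2^{\#\{i:\,j_i\ge2\}}$ points. Thus the $\nu_j$ contribute at most the first term of (\ref{eq:density}).

Put $H=\prod(1+7h_i)$. Since $\min(\rho_j^n,n^{-3/2})\le n^{-5/4}\rho_j^{n/6}$, the density of $\nu_*$ is at most $3n^{-5/4}V_nH$. Next fix $i$. If $j\in J$, then $(j_1,\dots,j_{i-1},0,\dots,0)\in J$, and $n^{1/4}\rho_j^{n/6}>1$ throughout $J$. So at most $n^{1/4}\prod_{l<i}(1+7h_l)$ tuples $(j_1,\dots,j_{i-1})$ occur. Each of them gives at most $M_i\le\sqrt n\,(1+7h_i)$ slices (\ref{eq:slice}), and each slice carries the nodes of $\lambda_i$, of density at most $8n^{-1.96}V_n\prod_{l>i}(1+7h_l)$. So all the $\beta_j$ and $\nu_*$ together have density at most
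\[
(8k\,n^{-1.21}+3n^{-1.25})V_nH\le n^{-6/5}V_nH .
\]
Averaging over $W$ multiplies this by at most $2^k$.
\end{proof}

We pass to the sphere, where we need two known facts. Constants may now depend on $m$, and $d(x,y)$ is the geodesic distance.
\begin{itemize}
\item[(a)] There are kernels $K_t(x,y)$, polynomials of degree at most $2t$ in $x\cdot y$, such that $f(x)=\int K_t(x,y)f(y)\,d\sigma(y)$ for $f\in\Pi_t$ and
\[
|\nabla_x^lK_t(x,y)|\le Ct^{m+l}(1+t\,d(x,y))^{-2m-2},\qquad l=0,1,2
\]
(see \cite[Section 2.6]{DX}).
\item[(b)] There is $c>0$ such that every finite set which meets all balls of radius $c/t$ contains the nodes of a positive cubature formula of degree $t$ (see \cite{MNW}).
\end{itemize}
The next proof uses band-limited limits of rescaled polynomials, in the manner of Beurling's weak limits in sampling theory; compare \cite{Hua}.

\begin{proposition}\label{prop:transfer}
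Let $n>k\ge1$, $m=n+k$ and $\alpha>0$. Let $D$ be a continuous function on $\Sigma=\{p\in S^n:p_1,\dots,p_k\ge0\}$. Suppose that for each interior point $p$, with $\ell=(p_1,\dots,p_k)/\alpha$, there is a $W$-invariant rule of density at most $D(p)$ which is exact on $\Omega_\ell$ and determines the even sums over $\Omega_\ell$. Then
\[
\limsup_{t\to\infty}\frac{N(m,t)}{t^m}\le\frac{\alpha^k}{(2\pi)^n}\int_\Sigma D\,d\mathrm{vol}.
\]
\end{proposition}
\begin{proof}
Write the points of $S^m$ as
\[
(p_1e^{i\varphi_1},\dots,p_ke^{i\varphi_k},p_{k+1},\dots,p_{n+1}),\qquad p\in\Sigma .
\]
The metric is that of $S^n$ plus $\sum p_i^2d\varphi_i^2$. Put $q=\lfloor\alpha t\rfloor$, and let $G$ be the group of isometries generated by the maps $\varphi_i\mapsto-\varphi_i$ and $\varphi_i\mapsto\varphi_i+2\pi/q$. We first build a $G$-invariant approximate formula.

For an interior point $p$, take a chart $\kappa$ of $S^n$ whose differential at $p$ is an isometry. Let $|\xi|_{p'}$ be the dual norm at $p'$ in this chart. By Lemma \ref{lm:stable} there are a neighbourhood $U$ of $p$ in the interior of $\Sigma$ and $0<\delta<1$ such that, for all $p'\in U$, the rule attached to $p$ is exact on
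\begin{equation}\label{eq:local}
\Big\{(\xi,j):\ |\xi|_{p'}^2+\sum_i(\alpha j_i/p'_i)^2\le(1+\delta)^2\Big\}
\end{equation}
and determines the even sums over this set. Fix $\varepsilon>0$. Cover $\Sigma_\varepsilon=\{p_1,\dots,p_k\ge\varepsilon\}$ by finitely many small neighbourhoods $U_a$ ($a\ge1$) of this kind, with centres $p^a$, charts $\kappa_a$, rules $\mu^a$ and a common $\delta$. Cut $\Sigma_\varepsilon$ into Jordan measurable pieces with closures in the $U_a$, and thicken the pieces slightly. This gives smooth functions $\chi_a\ge0$ with compact support in $U_a$ such that $\chi_0=1-\sum_{a\ge1}\chi_a$ is nonnegative and vanishes on $\Sigma_\varepsilon$, and
\[
\sum_{a\ge1}D(p^a)\,|\kappa_a(\operatorname{supp}\chi_a)|\le\int_\Sigma D+\varepsilon .
\]
We regard the $\chi_a$ as smooth functions on $S^m$.

Over $U_a$ use the coordinates $u=t\kappa_a(p)/2\pi$ and $s=q\varphi/2\pi\in(\R/q\Z)^k$. Then $d\sigma=t^{-n}q^{-k}J_a(p)\,du\,ds$, with $J_a$ smooth, positive and independent of $t$. We lift $\mu^a$ periodically to these coordinates.

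Near the boundary of $\Sigma$ we use (b). For a large fixed integer $A$, take the points whose angles are multiples of $2\pi/(Aq)$ and whose $p$ lies in a maximal $1/(At)$-separated subset of $\Sigma$. This $G$-invariant set carries a positive formula $\zeta_t$ of degree $3t$, which we average over $G$. For large $t$ it has at most $C_1\varepsilon t^m$ nodes outside $\Sigma_\varepsilon$, with $C_1$ independent of $\varepsilon$. Define
\[
\mu_t=\chi_0\,\zeta_t+t^{-n}q^{-k}\sum_{a\ge1}\chi_aJ_a\,\mu^a .
\]
This is a positive $G$-invariant measure, and the number of its atoms is at most
\[
\left(\frac{\alpha^k}{(2\pi)^n}\Big(\int_\Sigma D+\varepsilon\Big)+C_1\varepsilon+o(1)\right)t^m .
\]
So it is enough to make $\mu_t$ exact on $\Pi_t$, for large $t$, by moving its atoms and changing their weights. From now on constants may depend on all the choices made, but not on $t$.

The measures $\zeta_t$ and $\mu_t$ give mass $O(t^{-m})$ to every ball of radius $1/t$. For the $\mu^a$ this follows from periodicity. For $\zeta_t$, integrate the square of the orthogonal reproducing kernel of $\Pi_t$ at $x$. The integral is $\dim\Pi_t$, and by Bernstein's inequality the kernel is at least $\frac12\dim\Pi_t$ within distance $1/(2t)$ of $x$. Consequently, for $R\ge0$,
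\begin{equation}\label{eq:tail}
t^m\int_{d(x,y)\ge R/t}(1+t\,d(x,y))^{-m-1}\,d(\sigma+\zeta_t+\mu_t)(y)\le\frac{C}{1+R}.
\end{equation}
For $f\in\Pi_t$ put $\|f\|_1=\int|f|\,d\sigma$ and
\[
F(x)=t^m\int|f(y)|\,(1+t\,d(x,y))^{-m-1}d\sigma(y).
\]
By (a), the triangle inequality and (\ref{eq:tail}), we have for $l=0,1,2$
\begin{equation}\label{eq:major}
|\nabla^lf(y)|\le Ct^l(1+t\,d(x,y))^{m+1}F(x),\qquad\int F\,d(\sigma+\mu_t)\le C\|f\|_1 .
\end{equation}

We will take limits in the following way. Let $t\to\infty$ along a sequence, and let $x_t\to x_\infty\in\operatorname{supp}\chi_a$ with $a\ge1$. Let $g_t$ be polynomials of degree at most $(1+\delta)t$ with $|\nabla^lg_t(y)|\le Ct^l(1+t\,d(x_t,y))^{m+1}$ for $l\le2$. Translate the coordinates $(u,s)$ by periods of $\mu^a$ so that those of $x_t$ stay bounded. Then a subsequence of $g_t$ converges in $C^1_{\rm loc}(\R^m)$ to a function $g_\infty$ of polynomial growth. The metric of the sphere, multiplied by $(t/2\pi)^2$, converges smoothly to a constant metric, whose dual form is the one in (\ref{eq:local}) at the point $p'$ under $x_\infty$.

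The spectrum of $g_\infty$ lies in the dual ball of radius $1+\delta$. Indeed, on a great circle with the rescaled arc length, $g_t$ has spectrum in $[-1-\delta,1+\delta]$. Every straight line is a limit of such circles, and by the polynomial bound the restrictions converge as tempered distributions. So $g_\infty$ has spectrum in this interval on every line. Its spectrum therefore lies in every symmetric slab of half-width $1+\delta$, hence in the ball.

\vskip1mm\noindent{\em Claim 1:} $|\int f\,d\mu_t-\int f\,d\sigma|\le o(1)\|f\|_1$, uniformly for $f\in\Pi_t$.

Put $t'=\lfloor\delta t/2\rfloor$. Since $\int K_{t'}(x,y)\,d\sigma(x)=1$, by (\ref{eq:major}) it suffices to show that
\[
\int K_{t'}(x,y)f(y)\,d(\mu_t-\sigma)(y)=o(1)F(x)
\]
uniformly in $x$ and $f$. Take any sequence with $t\to\infty$, $x_t\to x_\infty$ and $F(x_t)=1$, and put $g_t=t^{-m}K_{t'}(x_t,\cdot)f$. This polynomial has degree at most $(1+\delta)t$, and $|\nabla^lg_t(y)|\le Ct^l(1+t\,d(x_t,y))^{-m-1}$. We split $\sigma=\sum_{a\ge0}\chi_a\sigma$ and treat each $a$ separately.

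For $a=0$, (\ref{eq:tail}) lets us replace $\chi_0$ by the constant $\chi_0(x_\infty)$ with error $o(1)$, and $\zeta_t$ integrates $g_t$ exactly. For $a\ge1$ and $x_\infty\notin\operatorname{supp}\chi_a$, the contribution tends to $0$ by (\ref{eq:tail}). Otherwise, again by (\ref{eq:tail}), it tends along a subsequence to a constant times $\int g_\infty\,d\mu^a-\int g_\infty\,du\,ds$. This is zero by Poisson summation, since $\mu^a$ is exact on (\ref{eq:local}). The claim follows.

\vskip1mm\noindent{\em Claim 2:} $\|f\|_1\le C\int(|f|+|\nabla f|/t)\,d\mu_t$ for large $t$ and $G$-invariant $f\in\Pi_t$.

It suffices to show that for each $\eta>0$ there is $R$ such that, for all $t\ge R$, all invariant $f$ and all $x$,
\[
|f(x)|\le\eta F(x)+R\,t^m\int_{d(x,y)\le R/t}(|f|+|\nabla f|/t)\,d\mu_t(y).
\]
Indeed, we can then integrate in $x$ and absorb the first term by (\ref{eq:major}). If this fails, there is a sequence with $t\to\infty$, $x_t\to x_\infty$, $F(x_t)=1$ and $|f(x_t)|>\eta$, along which $t^m$ times the last integral tends to $0$ for every fixed $R$.

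Suppose $\chi_0(x_\infty)>0$. We have $f(x_t)=\int K_t(x_t,y)f(y)\,d\zeta_t(y)$. The part of this integral within distance $R/t$ of $x_t$ tends to $0$, and the rest is $O(1/R)$ by (\ref{eq:tail}) and (\ref{eq:major}). So $f(x_t)\to0$, a contradiction. Otherwise $\chi_a(x_\infty)>0$ for some $a\ge1$. Then a limit of $f$ is a nonzero function of polynomial growth, singular at all nodes of $\mu^a$. By $G$-invariance it is an even function on $\R^n\times\T^k$, and its spectrum lies in (\ref{eq:local}). This contradicts part 2 of Lemma \ref{lm:stable}, and proves the claim.

\vskip1mm
Let $\mathcal{E}$ be the dual of the space of $G$-invariant $f\in\Pi_t$ with the norm $\|f\|_1$. Let $\mathcal{A}$ be the space of $G$-equivariant pairs $(w,v)$, consisting of a real function and a tangent vector field on the atoms of $\mu_t$, with the maximum norm. Define $\Phi:\mathcal{A}\to\mathcal{E}$ by
\[
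\Phi(w,v)(f)=\int(1+w(x))\,f\big(\exp_x(v(x)/t)\big)\,d\mu_t(x)-\int f\,d\sigma .
\]
Claim 1 says that $\|\Phi(0)\|\to0$. By Taylor's formula and (\ref{eq:major}),
\[
\|\Phi(z)-\Phi(0)-d\Phi(0)z\|\le C\|z\|^2\qquad(\|z\|\le1).
\]
For invariant $f$, the maximum of $(d\Phi(0)z)(f)$ on the unit ball of $\mathcal{A}$ is $\int(|f|+|\nabla f|/t)\,d\mu_t$. By Claim 2 and duality, every $y\in\mathcal{E}$ has a preimage under $d\Phi(0)$ of norm at most $C\|y\|$. Gluing local affine sections by a partition of unity, we get a continuous right inverse $S$ of $d\Phi(0)$ on the ball $\|y\|\le r$, with $\|S(y)\|\le2Cr$. Hence
\[
\|\Phi(S(y))-y\|\le\|\Phi(0)\|+C'r^2<r
\]
on this ball, if $r$ is a small constant and $t$ is large. On the boundary sphere $\Phi\circ S$ is therefore homotopic to the identity in $\mathcal{E}\setminus\{0\}$. It has degree one, so $\Phi\circ S$ vanishes somewhere in the ball.

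We may assume $2Cr<1$, so the new weights are positive. The new measure is $G$-invariant and integrates the invariant members of $\Pi_t$ correctly. Hence it integrates all of $\Pi_t$ correctly. Letting $\varepsilon\to0$ ends the proof.
\end{proof}

It remains to choose $k$ and $\alpha$ and to compute the integral.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m$ be large, and put
\[
k=\Big\lfloor\frac{\log m}{10}\Big\rfloor,\qquad n=m-k,\qquad\alpha=\frac{\log2}{\sqrt{n(n-k-1)}} .
\]
By Proposition \ref{prop:flat} we can apply Proposition \ref{prop:transfer} with $D(p)$ equal to (\ref{eq:density}), where $h_i=|g_i|/\log2$ and $g_i=\sqrt{n-k-1}\,p_i$. We have $\dim\Pi_t\sim2t^m/m!$, $\mathrm{vol}(\Sigma)=2^{-k}\mathrm{vol}(S^n)$ and $V_n\mathrm{vol}(S^n)=2(2\pi)^n/n!$. So, with $p$ uniform on $S^n$,
\[
\limsup_{t\to\infty}\frac{N(m,t)}{\dim\Pi_t}\le\Big(\frac{\alpha}{2}\Big)^k\frac{m!}{n!}\ \mathbb{E}\frac{D}{V_n}=(1+o(1))\Big(\frac{\log2}{2}\Big)^k\mathbb{E}\frac{D}{V_n}.
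\]
Here $o(1)$ refers to $m\to\infty$, and we used $k^2=o(m)$.

The vector $p'=(p_1,\dots,p_k)$ has density
\[
\frac{\Gamma(\frac{n+1}{2})}{\pi^{k/2}\,\Gamma(\frac{n+1-k}{2})}\,(1-|p'|^2)^{(n-k-1)/2}\le\Big(\frac{n+1}{2\pi}\Big)^{k/2}e^{-(n-k-1)|p'|^2/2}.
\]
So the density of $(g_1,\dots,g_k)$ is at most $1+o(1)$ times the standard Gaussian density. For a standard Gaussian variable $g$ and $b\ge0$ one has the classical integral $\mathbb{E}\,e^{-b^2/(2g^2)}=e^{-b}$. With $h=|g|/\log2$ this gives
\[
\mathbb{E}\,\omega(h)=1+\frac12+2\sum_{j\ge2}2^{-j}=\frac52,\qquad\mathbb{E}(1+7h)=1+\frac{7\sqrt{2/\pi}}{\log2}<9.06 .
\]
Therefore, with an absolute constant $C$,
\[
\limsup_{t\to\infty}\frac{N(m,t)}{\dim\Pi_t}\le C\left(\frac{(\frac54\log2)^k}{m}+\frac{(9.06\log2)^k}{m^{6/5}}\right).
\]
Since $\frac54\log2<e^{-0.14}$ and $9.06\log2<e^{1.85}$, the right side is $O(m^{-1.014})$. For large $m$ this is strictly less than $m^{-1.01}$.
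\end{proof}

The statement on sums of powers follows by the standard correspondence of \cite{LV,Rez}, which we recall.

\begin{proof}[Proof of Corollary \ref{cor:powers}]
For even $t$, rotation invariance gives $\int(x\cdot y)^t\,d\sigma(y)=c|x|^t$ with $c>0$. Take the formula of Theorem \ref{thm:main}, with nodes $y_i$ and weights $w_i$, and put $l_i(x)=(w_i/c)^{1/t}\,x\cdot y_i$. Then $|x|^t=\sum_{i=1}^Nl_i(x)^t$, so $x\mapsto(l_1(x),\dots,l_N(x))$ is an isometric embedding of $\ell_2^{m+1}$ in $\ell_t^N$. The bound on $N$ follows from $\dim\Pi_t=\binom{m+t}{m}+\binom{m+t-1}{m}\le2\binom{m+t}{m}$.
\end{proof}

\end{document}
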